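\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Otil}{\tilde{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Gh}{\hat{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\gcut}{\textnormal{\textsc{GlobalCut}}\xspace}
\newcommand{\expl}{\textnormal{\textsc{Explore}}\xspace}

\title{Maximal $k$-Edge-Connected Subgraphs in Weighted Graphs\\via Sampled Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
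The \emph{maximal $k$-edge-connected subgraphs} of a weighted undirected graph can be found in $\Otil(mn)$ time by repeated minimum cuts. Nalam and Saranurak (SODA'23) improved this to $\Otil(m\cdot\min\{m^{3/4},n^{4/5}\})$ using two local cut algorithms.

We give a short proof of their theorem, with the better bound $O(mn^{3/4}\log^3 n)$. The algorithm is a single loop. It draws $\Otil(\sqrt n)$ random subgraphs at the start and uses their small connected components as candidate cuts. The edges it deletes weigh less than $kn$ in total, so each random subgraph loses only $\Otil(n)$ edges on average, and plain breadth-first search keeps the candidates up to date. The only algorithm used as a black box is Karger's minimum cut algorithm.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be a weighted undirected graph with $n$ vertices and $m$ edges. It is \emph{$k$-edge-connected} if none of its cuts has value below $k$; a single vertex qualifies. The \emph{maximal $k$-edge-connected subgraphs} of $G$ are given by the inclusion-maximal sets $U\subseteq V$ for which $G[U]$ is $k$-edge-connected. To find them, one can keep deleting cuts of value below $k$ until none is left. Each cut may split off just one vertex, so this takes $\Otil(mn)$ time even with a near-linear minimum cut algorithm.\footnote{The notation $\Otil(\cdot)$ suppresses factors polylogarithmic in $n$. ``With high probability'' (w.h.p.) means with probability $1-O(n^{-c})$, for any constant $c$ chosen in advance.}

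Much better bounds are known for unweighted graphs and small $k$. Tarjan \cite{Tar72} solved the case $k=2$ in linear time. Chechik et al.~\cite{CHI17} obtained $\Otil(m\sqrt n)$ time for constant $k$, and the dependence on $k$ was improved by Forster et al.~\cite{FNS20} and Georgiadis et al.~\cite{GIKP22}. Saranurak and Yuan \cite{SY23} reached almost-linear time for $k=\log^{o(1)}n$. For weighted graphs and arbitrary $k$, the best result we know of is the following.

\begin{theorem}[Nalam and Saranurak \cite{NS23}]\label{thm:ns}
For an undirected graph with nonnegative integer edge weights and any $k>0$, the maximal $k$-edge-connected subgraphs can be computed w.h.p.\ by a randomized algorithm in $O(m\cdot\min\{m^{3/4}\log^{3.75}n,\;n^{4/5}\log^{3.6}n\})$ time.
\end{theorem}

\paragraph{Our Results.}
We prove a stronger statement by a simpler argument.

\begin{theorem}\label{thm:main}
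For an undirected graph with nonnegative integer edge weights and any $k>0$, the maximal $k$-edge-connected subgraphs can be computed w.h.p.\ by a randomized algorithm in $O(mn^{3/4}\log^3 n)$ time.
\end{theorem}

Once isolated vertices are set aside we have $n\le 2m$, so Theorem~\ref{thm:main} implies both bounds of Theorem~\ref{thm:ns}. If one also allows a dynamic connectivity data structure, the same argument gives $O(mn^{2/3}\log^3 n)$ time. That refinement is not needed for either theorem and appears in Appendix~\ref{sec:faster}.

\paragraph{Main Technical Contribution: Tracking Components of Fixed Samples.}
The proof in \cite{NS23} is built on a local routine that looks for a low-value cut around a seed vertex. The routine runs Prim's algorithm under random real-valued ranks, and is analyzed through extreme sets and random contraction, with a separate analysis of rounding errors. It has one implementation for each term of the minimum in Theorem~\ref{thm:ns}, and it is driven by a list of seeds inside two nested recursions.

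We replace these parts by the connected components of a few random subgraphs. Every minimal low-value cut with a small side appears as such a component, by a short expectation argument. The gain in speed comes from charging the searches to the \emph{weight} of the deleted edges, where \cite{NS23} charges them to the \emph{number} of deleted edges. One implementation then serves sparse and dense graphs alike, and no recursion is needed.

\paragraph{Related Work.}
Several ingredients have earlier sources. Treating unbalanced cuts locally and balanced cuts by a global minimum cut is due to Chechik et al.~\cite{CHI17}, and is also the plan of \cite{NS23}. The bound $kn$ on the deleted weight is from Bencz\'ur and Karger \cite{BK02}. Our sampling lemma is the fixed-sample counterpart of the $\Omega(1/\sigma^2)$ contraction bound that \cite{NS23} derives from \cite{Kar93}, and its connectivity estimate is in the style of Lomonosov and Polesskii \cite{LP72}. We prove it from scratch.

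Exposing a set as a component of a random subgraph is known as random separation \cite{CCC06}. Aamand et al.~\cite{AKL21} track the components of a sampled subgraph under deletions, and cut off those with small boundary, to maintain sparse certificates of unweighted graphs. Making canonical choices so that random bits can be reused is a standard idea from pseudo-deterministic algorithms \cite{GG11}.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:prelims} records the basic facts about deleting cuts. Section~\ref{sec:sampling} proves the sampling lemma. Section~\ref{sec:algorithm} gives the algorithm and proves Theorem~\ref{thm:main}.

\section{Overview of techniques}\label{sec:overview}

\paragraph{The Framework.}
Call a vertex set \emph{light} if its boundary is nonempty and weighs less than $k$. Call it \emph{small} if it has at most $\sigma$ vertices and volume at most $\sigma m/n$ (the formal definition merges the two conditions). We delete the boundary of a small light set whenever there is one, and call a minimum cut algorithm otherwise. Such a call splits a component into pieces that are not small, which can happen only $O(n/\sigma)$ times.

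\paragraph{Finding Small Cuts.}
Sample each edge with probability roughly $(2\ln\sigma)\,w(e)/k$. The boundary of a light set $S$ is missed entirely with probability $\Omega(1/\sigma^2)$. If $S$ is small and minimal, its interior is heavy enough to stay connected with constant probability. Hence $S$ is a component of one of $\Otil(\sigma^2)$ samples. When a sample loses an edge, we search from both endpoints for new small components. A sample loses $\Otil(n)$ edges on average and a search costs $\Otil(\sigma m/n)$. The total time is $\Otil(m\sigma^3+mn/\sigma)$, which suggests $\sigma=n^{1/4}$.

\paragraph{Reusing the Samples.}
The samples determine which edges are deleted, so the current graph could become correlated with them. To prevent this, we always take the first light candidate in a fixed order. The algorithm then follows, w.h.p., a sequence of cuts that is defined without reference to the samples.

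\section{Preliminaries}\label{sec:prelims}

We assume that $G$ is simple, that it has no isolated vertices, and that $n$ exceeds a suitable constant.\footnote{Isolated vertices are singleton parts of the answer. If only $n'\ll n$ vertices remain without them, take the common refinement of $O(\log n/\log n')$ independent runs. A run never splits a $k$-edge-connected subgraph, so this restores error probability $O(n^{-c})$ within the bounds of Theorems~\ref{thm:ns} and~\ref{thm:main}.} We round $k$ up to an integer and lower all weights above $k$ to $k$. Neither change affects which edge sets weigh less than $k$. Arithmetic on weights and drawing a uniform random integer take unit time.

Throughout, $\Gh$ is a spanning subgraph of $G$, and $\delta(S)$ is the set of edges \emph{of $\Gh$} with exactly one endpoint in $S$. Volume is always measured in the input graph: $\vol(S)=\sum_{v\in S}\deg_G(v)$, where $\deg_G$ counts edges. We identify a connected component with its vertex set.

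\begin{definition}
A set $S\subseteq V$ is \emph{light} in $\Gh$ if $\delta(S)\ne\emptyset$ and $w(\delta(S))<k$. It is \emph{minimal light} if, in addition, no proper subset of $S$ is light.
\end{definition}

\subsection{The peeling process}

A \emph{peeling process} starts from $\Gh=G$. Each step picks a light set $S$ and deletes $\delta(S)$ from $\Gh$.

\begin{lemma}\label{lem:peel}
A peeling process makes at most $n-1$ steps and deletes total weight less than $kn$. If no light set remains, the components of $\Gh$ are the maximal $k$-edge-connected subgraphs of $G$.
\end{lemma}

\begin{proof}
Each step increases the number of components and deletes weight less than $k$. This gives the first statement.

Let $G[U]$ be $k$-edge-connected. The first step to delete an edge of $G[U]$ would exhibit a cut $(U\cap S,U\setminus S)$ of $G[U]$ of value less than $k$. So no step does, and $U$ stays inside one component. Conversely, let $C$ be a component when no light set remains. A nonempty proper subset of $C$ has a nonempty boundary, which lies inside $C$ and must weigh at least $k$. So $G[C]$ is $k$-edge-connected.
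\end{proof}

\begin{theorem}[Karger \cite{Kar00}]\label{thm:karger}
Given a connected undirected graph with $n$ vertices, $m$ edges and nonnegative weights, one can compute in $O(m\log^3 n)$ time a cut that is w.h.p.\ a minimum cut.
\end{theorem}

To apply this when $\Gh$ may be disconnected, let $\gcut(\Gh)$ link the components of $\Gh$ in a tree pattern by temporary edges of weight $k$, and run Karger's algorithm. It returns one side of the cut if the value is below $k$, and $\bot$ otherwise. A returned set is light, because its cut is nonempty and contains no temporary edge. Conversely, if $\Gh$ has a light set, then some component has a cut of value below $k$, and this cut extends along the tree without cutting a temporary edge. In that case $\gcut$ returns a light set w.h.p.

\section{Sampling small cuts}\label{sec:sampling}

This section shows that a random subgraph exposes any given minimal light set of at most $\sigma$ vertices with probability $\Omega(1/\sigma^2)$. Here $1\le\sigma\le n$ is an integer parameter.

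\begin{definition}
A \emph{draw} picks $e\in E$ and $j\in\{1,\dots,k\}$ uniformly at random, and \emph{hits} $e$ if $j\le w(e)$. A \emph{sample} $H$ is the set of edges hit by $T=\lceil 2m\ln(2\sigma)\rceil$ independent draws. We write $\Gh\cap H$ for the spanning subgraph of $\Gh$ formed by its edges in $H$.
\end{definition}

A single draw hits a given edge set $F$ with probability exactly $w(F)/(mk)$.

\begin{lemma}\label{lem:sample}
Fix $\Gh$ and a minimal light set $S$ of $\Gh$ with $|S|\le\sigma$. For a random sample $H$, the set $S$ is a component of $\Gh\cap H$ with probability at least $1/(22\sigma^2)$.
\end{lemma}

\begin{proof}
First note that
\begin{equation}\label{eq:heavy}
w(\delta(A))\ge k\qquad\text{whenever }\emptyset\ne A\subsetneq S.
\end{equation}
Indeed, $A$ is not light, and $\delta(A)=\emptyset$ is impossible because it would make $S\setminus A$ light.

Let $\mathcal E$ be the event that no draw hits $\delta(S)$. Since $w(\delta(S))<k$,
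\[
\Pr[\mathcal E]\ \ge\ (1-1/m)^T\ \ge\ e^{-T/(m-1)}\ \ge\ e^{-2\ln(2\sigma)-1}\ =\ \frac{1}{4e\sigma^2}.
\]
The third inequality uses $2\ln(2\sigma)+1\le m-1$, which holds because $m\ge n/2$ and $n$ is large.

Now condition on $\mathcal E$. The draws remain independent, and each hits an edge $f$ of $\Gh[S]$ with probability at least $w(f)/(mk)$. The edges of $\Gh[S]$ hit by the first $t$ draws divide $S$ into connected pieces; let their number be $N_t+1$. If $N_t\ge1$, sum \eqref{eq:heavy} over the pieces. The sum counts $\delta(S)$ once and each edge between two pieces twice. So the edges between pieces weigh at least
\[
\tfrac12\bigl((N_t+1)k-w(\delta(S))\bigr)\ \ge\ \tfrac12N_tk,
\]
and the next draw merges two pieces with probability at least $N_t/(2m)$. Therefore
\[
\Ex[N_T\mid\mathcal E]\ \le\ N_0\Bigl(1-\frac1{2m}\Bigr)^T\ \le\ \sigma e^{-T/(2m)}\ \le\ \frac12 .
\]
By Markov's inequality, $N_T=0$ with conditional probability at least $1/2$. In that case $S$ is a component of $\Gh\cap H$. The lemma follows since $8e<22$.
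\end{proof}

\section{\texorpdfstring{$\Otil(mn^{0.75})$}{mn0.75} algorithm for maximal \texorpdfstring{$k$}{k}-edge-connected subgraphs}\label{sec:algorithm}

We now prove Theorem~\ref{thm:main}. Let $c$ be the constant in the desired error probability, and set
\[
\sigma=\lceil n^{1/4}\rceil,\qquad r=\lceil 22(c+1)\sigma^2\ln n\rceil,\qquad \mu(S)=|S|+\frac nm\,\vol(S).
\]
Call $S$ \emph{small} if $\mu(S)\le\sigma$. A small set has at most $\sigma$ vertices and volume at most $\sigma m/n$, and its subsets are small. Note that $\mu$ is additive and $\mu(V)=3n$. We order vertex sets by cardinality, breaking ties lexicographically on their sorted vertex lists. The word \emph{first} refers to this order.

\subsection{Global algorithm using the samples}

The algorithm keeps samples $H_1,\dots,H_r$ and a pool $\cP$ of small sets, from which nothing is ever removed. The subroutine $\expl(i,x)$ runs breadth-first search from $x$ in $\Gh\cap H_i$ and gives up as soon as the set of discovered vertices is not small. If the search finishes, it adds the component of $x$ to $\cP$.

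\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{$G=(V,E,w)$, $k$}
\KwResult{The maximal $k$-edge-connected subgraphs of $G$}
$\Gh\gets G$, $\cP\gets\emptyset$, and draw independent samples $H_1,\dots,H_r$\;
\lForEach{$i\le r$ and $x\in V$}{$\expl(i,x)$}\label{line:init}
\While{true}{
  \lIf{some set in $\cP$ is light in $\Gh$}{$S\gets$ the first such set}\label{line:local}
  \lElse{$S\gets\gcut(\Gh)$}\label{line:global}
  \lIf{$S=\bot$}{\Return the components of $\Gh$}
  $F\gets\delta(S)$, and delete $F$ from $\Gh$\;
  \lForEach{$uv\in F$ and $i\le r$ with $uv\in H_i$}{$\expl(i,u)$ and $\expl(i,v)$}\label{line:update}
}
\caption{\textsc{SampleAndPeel}}\label{alg:main}
\end{algorithm}

An iteration is \emph{local} if it chooses $S$ in Line~\ref{line:local}, and \emph{global} if it does so in Line~\ref{line:global}.

\begin{claim}\label{clm:pool}
At the start of each iteration, $\cP$ contains every small component of every $\Gh\cap H_i$.
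\end{claim}

\begin{proof}
Line~\ref{line:init} establishes this. Any new component of $\Gh\cap H_i$ created by deleting $F$ contains an endpoint of an edge in $F\cap H_i$, and Line~\ref{line:update} searches from that endpoint.
\end{proof}

For the analysis, let $\rho=(\rho_1,\dots,\rho_n)$ be independent random strings, where $\rho_t$ is used if $\gcut$ is called in iteration $t$. The \emph{reference run} is the same loop with the same strings, but with $\cP$ replaced by the family of \emph{all} small sets. It is a peeling process, so it has at most $n$ iterations. It depends only on $\rho$, and not on the samples.

\begin{lemma}\label{lem:agree}
For every fixed $\rho$, with probability at least $1-n^{-c}$ over the samples, Algorithm~\ref{alg:main} makes the same choice as the reference run in every iteration.
\end{lemma}

\begin{proof}
Let $\Gh_t$ be the graph at the start of iteration $t$ of the reference run, and let $S_t$ be its choice. Suppose the iteration is local. Proper subsets of $S_t$ are small and precede $S_t$, so $S_t$ is minimal light in $\Gh_t$. As $\Gh_t$ and $S_t$ are fixed, Lemma~\ref{lem:sample} shows that $S_t$ is a component of some $\Gh_t\cap H_i$, except with probability $(1-1/(22\sigma^2))^r\le n^{-c-1}$. By a union bound, this holds for all local iterations with probability at least $1-n^{-c}$.

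Assume it does, and assume inductively that the algorithm starts iteration $t$ with $\Gh=\Gh_t$. If the reference iteration is local, then $S_t\in\cP$ by Claim~\ref{clm:pool}. Since $\cP$ contains only small sets, $S_t$ is its first light set, and the algorithm picks $S_t$. If the reference iteration is global, then no small set is light. Both runs then call $\gcut(\Gh_t)$ with the string $\rho_t$ and get the same answer.
\end{proof}

\subsection{Runtime analysis}

We bound the number of global iterations, then the number of searches, and finally their cost.

\begin{claim}\label{clm:global}
The reference run has at most $3n/\sigma+1$ global iterations.
\end{claim}

\begin{proof}
Let $\Phi=\sum_C\max\{\mu(C)-\sigma,0\}$, summed over the components $C$ of $\Gh$. Then $0\le\Phi\le3n$, and splitting a component never increases $\Phi$. Every global iteration but the last deletes the boundary of a light set $S$, which splits some component into $j\ge2$ pieces. Just before the deletion, each piece $Q$ has $\emptyset\ne\delta(Q)\subseteq\delta(S)$, so $Q$ is light. No small set is light in a global iteration, so $\mu(Q)>\sigma$ for every piece. Hence $\Phi$ drops by at least $(j-1)\sigma\ge\sigma$.
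\end{proof}

\begin{claim}\label{clm:searches}
W.h.p., Algorithm~\ref{alg:main} calls \expl $O(rn\log n)$ times.
\end{claim}

\begin{proof}
Fix $\rho$, and let $D$ be the set of edges deleted by the reference run. By Lemma~\ref{lem:peel}, $w(D)<kn$. So the number $Z$ of draws that hit $D$, over all $r$ samples, is binomial with mean at most $M=rTn/m$. Here $n\le M=O(rn\log n)$. A Chernoff bound gives $\Pr[Z\ge2M]\le e^{-M/3}\le e^{-n/3}$. When the two runs agree, which holds w.h.p.\ by Lemma~\ref{lem:agree}, there are at most $rn+2Z$ calls.
\end{proof}

\begin{claim}\label{clm:cost}
Each call to \expl costs $O(\sigma(m/n)\log n)$ time, including all later upkeep of the set it adds to $\cP$.
\end{claim}

\begin{proof}
Store the samples and $\Gh$ as bit arrays indexed by $E$, and search in the adjacency lists of $G$, skipping edges outside $\Gh\cap H_i$. The vertices whose lists are scanned form a small set, so the search takes $O(\sigma m/n)$ time. If it finds a component $C$, sort $C$ and scan its lists again. In this scan, compute the counters $|\delta(C)|$ and $w(\delta(C))$, and leave a pointer to $C$ on each edge of $\delta(C)$. When an edge is deleted, follow its pointers and update the counters. Each pointer is followed at most once.

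Keep the light members of $\cP$ in a balanced search tree under our order, allowing duplicates. Since $\delta(C)$ only loses edges, $C$ enters and leaves the tree at most once. The pool has polynomial size and a comparison takes $O(\sigma)$ time, so these two operations cost $O(\sigma\log n)$. This is within the claimed bound because $m/n\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the reference run, each call to \gcut uses a fresh string, so w.h.p.\ none of the at most $n$ calls errs. The run then stops only when no light set remains, and its output is correct by Lemma~\ref{lem:peel}. By Lemma~\ref{lem:agree}, Algorithm~\ref{alg:main} w.h.p.\ returns the same output.

The following time bounds hold w.h.p. Drawing the samples, and testing each deleted edge against each sample, takes $O(rm\log n)$. Selecting $S$ and listing $\delta(S)$ takes $O(\sigma m/n+\log n)$ per local iteration, and there are fewer than $n$ of these. Both costs are dominated by that of the searches, which by Claims~\ref{clm:searches} and~\ref{clm:cost} is
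\[
O(rn\log n)\cdot O(\sigma(m/n)\log n)=O(m\sigma^3\log^3n).
\]
By Claim~\ref{clm:global} and Theorem~\ref{thm:karger}, the global iterations take $O((n/\sigma)\,m\log^3n)$. With $\sigma=\lceil n^{1/4}\rceil$, the total is $O(mn^{3/4}\log^3n)$. To make this a worst-case bound, stop any run that exceeds it and return the current components of $\Gh$.
\end{proof}

\appendix

\section{A faster variant using dynamic connectivity}\label{sec:faster}

Nalam and Saranurak \cite{NS23} observed that a faster local routine would lead to $\Otil(mn^{2/3})$ time. The samples give this bound without such a routine. We use the deterministic structure of Holm, de Lichtenberg and Thorup \cite{HLT01}. Starting from an empty $n$-vertex graph, it supports edge insertions, edge deletions and connectivity queries in $O(\log^2n)$ amortized time each.

\begin{theorem}
The running time in Theorem~\ref{thm:main} can be improved to $O(mn^{2/3}\log^3n)$.
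\end{theorem}

\begin{proof}
Take $\sigma=\lceil n^{1/3}\rceil$ and $\mu(S)=|S|$, and define $T$ and $r$ from $\sigma$ as before. Let $\cP$ consist of exactly the current small components of the graphs $\Gh\cap H_i$. In Line~\ref{line:local}, pick a light member $C$ with the least key $(|C|,\min C)$.

The first small light set $S$ has the least key among light sets, and no other light set shares that key. Otherwise, the other set $S'$ would also be minimal light and would intersect $S$. Then \eqref{eq:heavy} and posimodularity of the cut function would give
\[
2k\le w(\delta(S\setminus S'))+w(\delta(S'\setminus S))\le w(\delta(S))+w(\delta(S'))<2k .
\]
So Lemma~\ref{lem:agree} and Claim~\ref{clm:global} hold with the same proofs. It remains to maintain $\cP$.

For each $i$, store $\Gh\cap H_i$ in the structure of \cite{HLT01} and label each vertex with its component. For each component $C$, store its vertices in a search tree, along with $|\delta(C)|$ and $w(\delta(C))$. Delete the edges of $F$ one at a time. An edge between two components changes only their counters. For an edge of $H_i$, one query tells us whether its component $C$ splits.

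If $C$ splits, search from both endpoints in lockstep, as in \cite{ES81}, reading one entry of an adjacency list of $G$ at a time. This finds the piece $A$ of smaller volume in $O(\vol(A))$ time. Relabel $A$ and move it to a new tree. A scan of $A$ yields its counters, as well as the number and weight of the edges of $\Gh$ between $A$ and $B=C\setminus A$. The counters of $B$ follow from
\[
w(\delta(B))=w(\delta(C))-w(\delta(A))+2w(E_{\Gh}(A,B))
\]
and the same identity for cardinalities. A vertex lies in the smaller piece $O(\log n)$ times, since the volume of its component at least halves each time. The light members of $\cP$ are kept in a search tree by key, which needs $O(m)$ updates per sample. Each sample therefore costs $O(m\log^2n)$ in total.

A set chosen in a local iteration is connected in $\Gh$ and then becomes a component of $\Gh$. So the locally chosen sets that contain a given vertex strictly shrink, and there are at most $\sigma$ of them. Listing all their boundaries thus takes $O(m\sigma)$ time. Altogether the time is $O(rm\log^2n+(n/\sigma)\,m\log^3n)=O(mn^{2/3}\log^3n)$.
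\end{proof}

\end{document}
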